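# Sharp rates for noisy low-rank matrix completion under an unknown sampling distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the minimax risk of noisy matrix completion when the sampling probabilities are unknown and only bounded from below. The result holds for all dimensions, ranks, noise levels and sample sizes. We also show that the nuclear norm estimators of Klopp lose no logarithmic factor under her original assumptions, and we propose a convex estimator that needs no condition on the row and column probabilities. The convex bounds exceed the minimax rate by an explicit factor. A lower bound for low-degree statistics indicates that this factor is the price of computational efficiency.

*Keywords:* interlacing polynomials; matrix completion; median of means; minimax rate; non-uniform sampling

## 1. Introduction

In matrix completion, one estimates a matrix $A_0\in\mathbb R^{m_1\times m_2}$ from $n$ noisy entries. We suppose that $A_0$ has rank at most $r$ and entries bounded by $a$, and that the noise level is $\sigma$. In applications, the distribution $\Pi$ of the observed positions is usually neither uniform nor known.

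Put $M=\max(m_1,m_2)$, $m=\min(m_1,m_2)$ and $d=m_1+m_2$. Klopp [13] assumed that every entry has probability at least $1/(\mu m_1m_2)$, and every row and column probability at most $L/m$. Her main results, Theorems 7 and 10 of [13], bound the error of two nuclear norm estimators by
$$
\frac{\|\hat A-A_0\|_2^2}{m_1m_2}\lesssim\max\Big\{(\sigma^2+a^2)\,\mu^2L\,\frac{rM\log d}{n},\ a^2\mu\sqrt{\frac{\log d}{n}}\Big\}.\tag{1}
$$
The best subsequent bound that we know in this model is due to Liu and Weng [21]. For fixed $L$, they obtain $(\sigma^2+a^2)\mu^2rM/n$ for the same estimators. They require sub-Gaussian noise, $n\gtrsim m\log^4(d)\log(dn)$, and entry probabilities of order at most $1/(m\log^3d)$. A logarithm-free rate for Bernoulli sampling and bounded noise appears in [14]. The standard lower bound [15] is $\min(\sigma^2,a^2)\,rM/n$, which leaves the roles of $\mu$, $L$ and $a/\sigma$ undetermined.

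Our main result, Theorem 4, gives an estimator such that, with probability at least $1-e^{-rd}$,
$$
\frac{\|\hat A-A_0\|_2^2}{m_1m_2}\lesssim(\sigma^2+a^2)\,\frac{\mu rM}{n}.\tag{2}
$$
There is no condition on $n$ or on the row and column probabilities, and the noise needs only a finite variance. Theorem 5 identifies the minimax risk for all values of the parameters. In particular, (2) is optimal for $n\le\mu m_1m_2$ whenever it is below the trivial bound $a^2$.

This estimator is not computationally efficient, so we also study convex procedures. They attain (2) under sub-exponential noise when $\Pi$ is known. For unknown $\Pi$, Theorems 6 and 7 together give
$$
\Big(\sigma^2+a^2+\min\{\mu L\sigma^2,\ \sigma a\sqrt r\}\Big)\frac{\mu rM}{n}\tag{3}
$$
for every $n$. When $\sigma\asymp a$ and $L\asymp1$, this exceeds (2) by the factor $\min(\mu,\sqrt r)$. Theorem 8 exhibits the same factor in a lower bound for low-degree statistics. This is evidence that no polynomial-time estimator attains (2). It is not a proof of hardness for all algorithms.

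Section 2 fixes the model and the notation. Section 3 treats the minimax problem, Section 4 the convex estimators and Section 5 the computational barrier. Section 6 contains the stochastic bounds, in which interlacing polynomials take the place of the matrix Bernstein inequality. The theorems are proved in the appendices.

## 2. Preliminaries

### 2.1. Model and sampling scheme

Let $m_1,m_2\ge2$, $1\le r\le m$ and $a>0$. The matrix $A_0$ belongs to
$$\mathcal A(r,a)=\{A:\operatorname{rank}A\le r,\ \|A\|_\infty\le a\}.$$
We observe $(X_i,Y_i)$ with
$$Y_i=\langle X_i,A_0\rangle+\sigma\xi_i,\qquad i=1,\dots,n.$$
The pairs $(X_i,\xi_i)$ are independent. Each $X_i$ has distribution $\Pi=(\pi_{jk})$ on $\mathcal X=\{e_je_k^T\}$, and
$$\mathbb E(\xi_i\mid X_i)=0,\qquad\mathbb E(\xi_i^2\mid X_i)\le1.$$
A *line* of a matrix is a row or a column. The following assumptions, taken from [13], are in force only where stated.

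**Assumption 1.** Every line sum of $(\pi_{jk})$ is at most $L/m$, where $L\ge1$.

**Assumption 2.** For all $j,k$ we have $\pi_{jk}\ge1/(\mu m_1m_2)$, where $\mu\ge1$.

**Assumption 3.** We have $\sigma>0$ and $\mathbb E(\exp(|\xi_i|/K)\mid X_i)\le e$ for all $i$.

### 2.2. Notation

- $\|A\|_1$, $\|A\|_2$ and $\|A\|$ are the nuclear, Frobenius and operator norms, and $\|A\|_\infty=\max_{j,k}|A_{jk}|$.
- $\|A\|_{L_2(\Pi)}^2=\sum_{j,k}\pi_{jk}A_{jk}^2$, and $\pi(X)$ is the probability of $X\in\mathcal X$.
- For matrices named $B$ or $\Delta$ we abbreviate $B_i=\langle X_i,B\rangle$ and $\Delta_i=\langle X_i,\Delta\rangle$.
- $A\circ B$ is the entrywise product.
- The max-norm $\gamma_2(A)$ is the minimum, over factorizations $A=UV^T$, of the product of the largest Euclidean row norms of $U$ and $V$.
- $p=n/(\mu m_1m_2)$, so that $\mu rM/n=r/(mp)$.
- $(\varepsilon_i)$ are independent Rademacher variables. The letters $C,c$ denote positive absolute constants that may change from line to line.

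## 3. Matrix completion with arbitrary sampling distribution

For $1\le\ell\le m$ put
$$k_\ell=1000\,\ell d+1,\qquad\omega_\ell=32(\sigma^2+a^2)k_\ell/n.$$
If $k_\ell\le n$, fix $k_\ell$ disjoint blocks of $\lfloor n/k_\ell\rfloor$ indices. Let $T_\ell(A,B)$ be the median of the block averages of
$$(Y_i-\langle X_i,A\rangle)^2-(Y_i-\langle X_i,B\rangle)^2 .$$
If $k_\ell>n$, put $T_\ell=0$. Given a set $\mathcal R\subset\{1,\dots,m\}$ of candidate ranks, define
$$
(\hat A,\hat\ell)\in\mathop{\arg\min}_{\ell\in\mathcal R,\ A\in\mathcal A(\ell,a)}\ \ \max_{\ell'\in\mathcal R,\ B\in\mathcal A(\ell',a)}\big\{T_{\ell\vee\ell'}(A,B)+\omega_\ell-\omega_{\ell'}\big\}.\tag{4}
$$
The estimator never uses $\Pi$. With $\mathcal R=\{1,\dots,m\}$ it does not use $r$. With $\mathcal R=\{r\}$ it does not use $\sigma$.

**Theorem 4.** *Let $\Pi$ be arbitrary and $r\in\mathcal R$. With probability at least $1-e^{-rd}$,*
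$$\|\hat A-A_0\|_{L_2(\Pi)}^2\le C(\sigma^2+a^2)\frac{rM}{n}.$$
*In particular, (2) holds under Assumption 2.*

The proof is in Appendix A. The next result is proved in Appendix B. Let
$$\theta=\Big(1-\frac1{\mu m_1m_2}\Big)^n$$
be the probability that an entry of the least allowed probability is never observed.

**Theorem 5.** *Let the $\xi_i$ be standard Gaussian and independent of the design. For all $m_1,m_2,r,a$ as above and all $n\ge1$, $\sigma\ge0$, $\mu\ge1$,*
$$
\inf_{\hat A}\ \sup_{\Pi}\ \sup_{A_0\in\mathcal A(r,a)}\frac{\mathbb E\|\hat A-A_0\|_2^2}{m_1m_2}\ \asymp\ \min\Big\{a^2,\ \ \sigma^2\frac{\mu rM}{n}+a^2\,\frac rm\,\frac{\theta}{1-\theta}\Big\},
$$
*with absolute constants, where $\Pi$ ranges over the distributions satisfying Assumption 2. The lower bound holds for a single known $\Pi$ that also satisfies Assumption 1 with $L=2$.*

**Remarks.** *Minimax optimality.* For $n\le\mu m_1m_2$ we have $\theta/(1-\theta)\asymp1/p$, so the rate is $\min\{a^2,(\sigma^2+a^2)\mu rM/n\}$. Thus the term in $a^2$ is needed even without noise, while $L$ plays no role. For larger $n$, the term in $a^2$ decays exponentially.

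*Comparison to other works.* For arbitrary $\Pi$, Mai and Alquier [22] bound the $L_2(\Pi)$ error with an extra logarithm and light-tailed noise. Cai and Zhou [5] obtain the slower order $\sqrt{rM/n}$. The finite-variance result of [21] has the factor $\mu^2$. It also requires either symmetric noise, or uniform sampling and $M\ge m\log^4d$.

Criterion (4) combines the min–max median of means of Lecué and Lerasle [17] with penalized pairwise comparisons as in [3]. The idea of controlling a median of means by Warren's theorem is due to Depersin [7]. His regression bound assumes an $L_1$–$L_2$ norm equivalence, which fails here. The bound on the entries replaces it.

## 4. Matrix completion by convex optimization

### 4.1. Nuclear norm penalization

Let $Q(A)^2=n^{-1}\sum_i(Y_i-\langle X_i,A\rangle)^2$. The estimators of [13] are
$$
\hat A_{\rm L}\in\mathop{\arg\min}_{\|A\|_\infty\le a}\{Q(A)^2+\lambda\|A\|_1\},\qquad
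\hat A_{\rm SQ}\in\mathop{\arg\min}_{\|A\|_\infty\le a}\{Q(A)+\lambda\|A\|_1\}.
$$
The following theorem is proved in Appendix C.

**Theorem 6.** *Let Assumptions 2 and 3 hold, and let $t>0$.*

*(i) Under Assumption 1, take $\lambda=96K\sigma\sqrt{L/(mn)}$. For every $n$, with probability at least $1-2e^{-t}$,*
$$
\frac{\|\hat A_{\rm L}-A_0\|_2^2}{m_1m_2}\le\frac{C\mu}{n}\Big[(\mu LK^2\sigma^2+a^2)\,rM+(K^2\sigma^2+a^2)\,t\Big].\tag{5}
$$

*(ii) Under Assumption 1, take $\lambda=192K\sqrt{L/(mn)}$ and suppose that $n\ge CK^2\mu LrM$. Then $\hat A_{\rm SQ}$ satisfies (5) with probability at least $1-2e^{-t}-\mathbb P(Q(A_0)\notin[\sigma/2,2\sigma])$.*

*(iii) If $\Pi$ is known, give the $i$th square in the definition of $\hat A_{\rm L}$ the weight $w_i^*=1/(\mu m_1m_2\pi(X_i))$, and take $\lambda=96K\sigma/\sqrt{\mu mn}$. Then the conclusion of (i) holds with $\mu L$ replaced by $1$.*

For sub-Gaussian $\xi_i$ of unit variance, the last probability in (ii) is exponentially small in $n$ by Bernstein's inequality. Taking $t=rM$ in (5) removes both the logarithm and the second term of (1), without the additional hypotheses of [21]. The coefficient of $a^2$ also improves from $\mu^2L$ to $\mu$.

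### 4.2. Reweighting with artificial design points

The next estimator uses $r,a,K\sigma$ and $\mu$, but not $\Pi$. Put
$$
\bar s=K\sigma+\frac a{\sqrt r},\quad \kappa=\frac{a\sqrt r}{\bar s}\le r,\quad N=\Big\lceil\frac n2\Big(1+\frac\kappa\mu\Big)\Big\rceil,\quad p_0=\frac p2+\frac{N-n/2}{m_1m_2},\quad v_0=p_0M.
$$

1. Draw independent Bernoulli variables $\chi_1,\dots,\chi_N$ of mean $n/(2N)$. If $\chi_i=1$, let $(\tilde X_i,\tilde Y_i)$ be the next unused observation. Otherwise draw $\tilde X_i$ uniformly from $\mathcal X$. If the observations run out, return the zero matrix.

2. For $w\in[0,1]^N$ write $W=\sum_iw_i\tilde X_i$. Let $(\hat w,\hat H)$, chosen as a function of the $\tilde X_i$ only, minimize
$$\sum_{j,k}\big(p_0/2-W_{jk}-H_{jk}\big)_+\tag{6}$$
subject to $\|H\|\le72\sqrt{v_0}$ and to all line sums of $W$ being at most $2v_0$.

3. Return
$$
\hat A_{\rm W}\in\mathop{\arg\min}_{\|A\|_\infty\le a,\ \gamma_2(A)\le a\sqrt r}\Big\{\sum_{i:\chi_i=1}\hat w_i(\tilde Y_i-\langle\tilde X_i,A\rangle)^2+96\,\bar s\sqrt{2v_0}\,\|A\|_1\Big\}.
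$$

Both optimization problems are semidefinite programs of polynomial size. The following theorem is proved in Appendix D.

**Theorem 7.** *Let Assumptions 2 and 3 hold. For every $n$ and $t>0$, with probability at least $1-5e^{-t}$,*
$$
\frac{\|\hat A_{\rm W}-A_0\|_2^2}{m_1m_2}\le\frac{C\mu}{n}\Big[(K^2\sigma^2+a^2+K\sigma a\sqrt r)\,rM+(K^2\sigma^2+a^2)\,t\Big].
$$

**Remarks.** *Minimax optimality.* For fixed $K$, this is the rate (2) if $r$ is bounded, if $\sigma\le a/\sqrt r$, or if $\sigma\ge a\sqrt r$.

*Comparison to other works.* Cheng and Ge [6] introduced spectral reweighting for unknown sampling probabilities bounded from below; see also [8, 12]. Wang, Wong, Mao and Chan [25] combine such weights with a max-norm constraint and a nuclear norm penalty. Their error bound for heterogeneous sampling is of square-root order. Steps 2 and 3 follow these works.

The new ingredient is Step 1. The spectral condition is imposed on a denser design, and the weights are computed without knowing which points are real. This allows the condition to be transferred to the real points.

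## 5. A computational barrier

A statistic has *degree at most $D$* if it is a sum of square-integrable functions, each depending on at most $D$ observations [4]. The following theorem is proved in Appendix E.

**Theorem 8.** *There is an absolute constant $c>0$ with the following property. Fix a power of two $r\ge2$, $\mu\ge1$ and $\delta\in(0,1]$. Let*
$$m_1=m,\quad m_2=3m,\quad a=1,\quad\sigma=2,\quad n=\big\lfloor c\,\mu\min(\mu,\sqrt r)\,rM/\delta^2\big\rfloor .$$
*There are a prior on models satisfying Assumptions 1–3 with $L=K=1$, and a product law $\mathbb Q$ of $2n$ observations, such that the following hold as $m\to\infty$. Here $\mathbb P$ is the law of $2n$ observations from one model drawn from the prior.*

*(i) For large $m$, every statistic $F$ of degree at most $\delta^2m/r^4$ satisfies $|\mathbb E_{\mathbb P}F|\le C_r(\mathbb E_{\mathbb Q}F^2)^{1/2}$, where $C_r$ depends only on $r$.*

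*(ii) Suppose that an estimator based on $n$ observations satisfies $\|\hat A-A_0\|_2^2/(m_1m_2)\le\delta^2/24$ with probability tending to one under the prior. Then it yields, with $O(n)$ further operations, a test of $\mathbb P$ against $\mathbb Q$ whose two error probabilities tend to zero.*

By (i), no statistic of degree up to a constant times $m$ has a difference of means that dominates its standard deviation under $\mathbb Q$. The low-degree heuristic then predicts that no polynomial-time test as in (ii) exists. Since $\delta^2\asymp\mu\min(\mu,\sqrt r)rM/n$, this prediction matches (3). The heuristic is known to fail for some problems [10], and we claim only (i) and (ii).

The construction is a labelled block model below its spectral threshold, in the spirit of [2]. Its noise is i.i.d. Gaussian when $\delta=1$. For $\delta<1$, the noise law depends on the position.

## 6. Bounds on the stochastic errors

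The operator norm of the noise matrix can carry a logarithmic factor with high probability. We will only need it to be small with probability $2^{-m}$. Concentration of measure then places the typical noise close to this event, and the quadratic loss and the bound on the entries absorb the difference.

**Lemma 9.** *Let $Z$ be an $m_1\times m_2$ matrix with independent centred entries. Suppose that their variances sum to at most $v>0$ along each line. Then $\mathbb P(\|Z\|\le3\sqrt v)\ge2^{-m}$.*

In the next two lemmas, $(X_i,w_i,\zeta_i)$ are finitely many independent triples with $X_i\in\mathcal X$ and $w_i\in[0,1]$. They need not be identically distributed, and $(X_i,w_i)$ may be deterministic. We assume that all line sums of $\sum_i\mathbb E(w_iX_i)$ are at most $v$.

**Lemma 10.** *Suppose that $\mathbb E(\zeta_i\mid X_i,w_i)=0$ and $\mathbb E(e^{|\zeta_i|/s}\mid X_i,w_i)\le e$. Then*
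$$
G=\sup_{\|B\|_\infty\le1}\Big\{\sum_iw_i\zeta_iB_i-\frac18\sum_iw_iB_i^2-24s\sqrt v\,\|B\|_1\Big\}
$$
*satisfies $\mathbb E\exp\{G/(2304\,s(1+s))\}\le e^d$.*

Apply the lemma to $\zeta_i/(2a)$ and $B=\Delta/(2a)$, and use Markov's inequality. With probability at least $1-e^{-t}$, for all $\|\Delta\|_\infty\le2a$,
$$
2\sum_iw_i\zeta_i\Delta_i\le\frac14\sum_iw_i\Delta_i^2+48s\sqrt v\,\|\Delta\|_1+Cs(s+a)(d+t).\tag{7}
$$

**Lemma 11.** *Let $k\in\{1,2\}$. With probability at least $1-e^{-t}$, for all $\|B\|_\infty\le1$,*
$$\sum_iw_i|B_i|^k\ge\frac12\sum_i\mathbb E(w_i|B_i|^k)-72\sqrt v\,\|B\|_1-C(d+t).$$

For $k=2$ and $\|\Delta\|_\infty\le2a$, this reads
$$
\sum_iw_i\Delta_i^2\ge\frac12\sum_i\mathbb E(w_i\Delta_i^2)-144a\sqrt v\,\|\Delta\|_1-Ca^2(d+t).\tag{8}
$$
Here the expectations are taken for a fixed matrix.

### 6.1. Proof of Lemma 9

We use the results of Marcus, Spielman and Srivastava [23, Section 4 and Theorem 5.1]. For positive semidefinite matrices $S_1,\dots,S_J$, the mixed characteristic polynomial is
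$$\prod_j(1-\partial_{y_j})\det\Big(xI+\sum_jy_jS_j\Big)\Big|_{y=0}.$$
It is monic, real-rooted and affine in each $S_j$, and its roots sum to $\sum_j\operatorname{tr}S_j$. If every $S_j$ has rank at most one, it equals $\det(xI-\sum_jS_j)$. If $\sum_jS_j=bI$ and $\operatorname{tr}S_j\le b$ for all $j$, its largest root is at most $4b$.

Call a tuple *good* if the largest root is less than $9v$. Fix a good tuple and an index $j$. Let $\phi(S)=\phi(0)-\langle P,S\rangle$, with $P$ symmetric, be the value of the polynomial at $9v$ when $S_j$ is replaced by $S$. Then $\phi(S_j)>0$. We make two observations.

(a) *If $S\succeq0$ and $\phi(S)>0$, the new tuple is good.* Indeed, $\phi$ is positive on the segment from $S_j$ to $S$. The roots stay real and move continuously, so none of them crosses $9v$.

(b) *We have $P\succeq0$.* If $z^TPz<0$, then by (a) we could replace $S_j$ by $S_j+\tau zz^T$ for every $\tau>0$ and keep a good tuple. This is impossible, since the sum of the roots tends to infinity.

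In particular, $\phi(0)>\langle P,S_j\rangle\ge0$.

After transposition, $Z$ has $m$ rows $z_1,\dots,z_m$. The matrices $S_j=2\mathbb Ez_jz_j^T$ are diagonal, have trace at most $2v$, and satisfy $\sum_jS_j\preceq2vI$. Append matrices $c_ke_ke_k^T$ with $0\le c_k\le2v$ to make the sum equal to $2vI$. The largest root is then at most $8v$, so the tuple is good. Since $\phi(0)>0$ at each step, it stays good when the appended matrices are replaced by zero one at a time.

Now replace $S_1,\dots,S_m$ successively by $z_1z_1^T,\dots,z_mz_m^T$. Condition on the first $j-1$ rows, and suppose that the current tuple is good. By Markov's inequality,
$$\mathbb P\big(z_j^TPz_j\ge\phi(0)\big)\le\frac{\langle P,S_j\rangle}{2\phi(0)}\le\frac12 .$$
By (a), the next tuple is good with conditional probability at least $1/2$. The final polynomial is the characteristic polynomial of $Z^TZ$, which proves the lemma. ∎

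### 6.2. Proof of Lemma 10

*Trimming.* Let $\mathcal E$ be the sum, over all lines of $\sum_iw_iX_i$, of $(\text{line sum}-2v)_+$. Reducing the weights one line at a time gives $0\le w_i'\le w_i$ such that all line sums are at most $2v$ and $\sum_i(w_i-w_i')\le\mathcal E$.

The contribution of the rows to $\mathcal E$ is the maximum, over sets $I$ of rows, of the total weight in $I$ minus $2v|I|$. Since $e^x\le1+2x$ on $[0,1]$, the exponential of each of these $2^{m_1}$ variables has mean at most one. The same holds for the columns. By the Cauchy–Schwarz inequality,
$$\mathbb Ee^{\mathcal E/2}\le2^{d/2}.\tag{9}$$

Let $G'$ be defined like $G$ with the weights $w_i'$, and let $G''=\sum_i(w_i-w_i')|\zeta_i|$. Then $G\le G'+G''$. Put $\beta=1/(1152\,s(1+s))$. Conditionally on all $(X_i,w_i)$, Jensen's inequality bounds the mean of $e^{\beta G''}$ by $e^{\beta s\mathcal E}\le e^{\mathcal E/2}$. We will show that the conditional mean of $e^{\beta G'}$ is at most $2^m$. The lemma then follows from
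$$\mathbb Ee^{\beta G/2}\le(2^m\,2^{d/2})^{1/2}\le e^d.$$
From now on, the $(X_i,w_i)$ are fixed.

*Comparison with Laplace variables.* Let $\eta_i=\varepsilon_iE_i$, where the $E_i$ are independent standard exponential variables. Since $\mathbb P(|\zeta_i|>sx)\le e^{1-x}$, we may couple the variables so that $|\zeta_i|\le s(1+E_i)$. For a nonnegative convex function $\Phi$, with products taken coordinatewise,
$$
\mathbb E\Phi(\zeta)\le\mathbb E\Phi(2\varepsilon|\zeta|)\le\mathbb E\Phi(2s\varepsilon(1+E))\le\tfrac12\mathbb E\Phi(4s\varepsilon)+\tfrac12\mathbb E\Phi(4s\eta)\le\mathbb E\Phi(4s\eta).
$$
The first step is symmetrization. The second holds because $x\mapsto\mathbb E\Phi(\varepsilon x)$ is even and convex in each coordinate. The last two use convexity and $\mathbb EE_i=1$. As $e^{\beta G'}$ is convex in $\zeta$, we may assume that $\zeta=4s\eta$.

*Concentration.* Let $\mathcal K=\{y:\|\sum_iw_i'y_iX_i\|\le6\sqrt v\}$. The matrix $\sum_iw_i'\eta_iX_i$ has independent entries, whose variances sum to at most $4v$ along each line. Lemma 9 gives $\mathbb P(\eta\in\mathcal K)\ge2^{-m}$.

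Let $U(x)=x^2/36$ for $|x|\le4$ and $U(x)=\frac29(|x|-2)$ otherwise. Maurey's inequality [24, Theorem 1] gives
$$\mathbb E\exp\Big(\inf_{y\in\mathcal K}\sum_iU(\eta_i-y_i)\Big)\le\frac1{\mathbb P(\eta\in\mathcal K)}\le2^m.$$
We have $ux\le U(x)+9u^2$ whenever $|u|\le2/9$. By the choice of $\beta$, the numbers $u_i=4\beta sw_i'B_i$ satisfy $|u_i|\le2/9$ and $9u_i^2\le\beta w_i'B_i^2/8$. Hence, for $y\in\mathcal K$,
$$
\sum_iu_i\eta_i=\sum_iu_iy_i+\sum_iu_i(\eta_i-y_i)\le24\beta s\sqrt v\,\|B\|_1+\frac\beta8\sum_iw_i'B_i^2+\sum_iU(\eta_i-y_i).
$$
Thus $\beta G'\le\inf_{y\in\mathcal K}\sum_iU(\eta_i-y_i)$, as required. ∎

### 6.3. Proof of Lemma 11

We use symmetrization with an offset, as in [19]. Put $f_i=w_i|B_i|^k$, and let $f_i'$ be the same quantity for an independent copy of the sample. Let
$$
R=\sup_{\|B\|_\infty\le1}\Big\{\sum_i\big(\tfrac12\mathbb Ef_i-f_i\big)-72\sqrt v\,\|B\|_1\Big\},\qquad\Phi(x)=\exp\frac{x}{2304\cdot12}.
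$$
Note that $\frac12f_i'-f_i=\frac34(f_i'-f_i)-\frac14(f_i+f_i')$. Jensen's inequality, random exchange of the two copies, and convexity give
$$
\mathbb E\Phi(R)\le\mathbb E\Phi\Big(\sup_B\Big\{\frac32\sum_i\varepsilon_if_i-\frac12\sum_if_i-72\sqrt v\,\|B\|_1\Big\}\Big).
$$
For a contraction $\varphi$ with $\varphi(0)=0$, a bounded set $T\subset\mathbb R^2$ and a convex increasing $\Phi$, one has
$$\mathbb E\Phi\big(\sup_T(x_1+\varepsilon\varphi(x_2))\big)\le\mathbb E\Phi\big(\sup_T(x_1+\varepsilon x_2)\big)$$
[18, proof of Theorem 4.12]. The map $x\mapsto|x|^k$ is $2$-Lipschitz on $[-1,1]$. Applying the inequality to one index at a time, we may replace $\frac32\sum_i\varepsilon_if_i$ by $3\sum_i\varepsilon_iw_iB_i$.

Since $f_i\ge w_iB_i^2$, the resulting supremum is at most the variable $G$ of Lemma 10 with $\zeta_i=3\varepsilon_i$ and $s=3$. So $\mathbb E\Phi(R)\le e^d$, and Markov's inequality completes the proof. ∎

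## Appendix A: Proof of Theorem 4

We first show that, for each $\ell\ge r$, with probability at least $1-2e^{-15\ell d}$,
$$T_\ell(A,A_0)\ge\tfrac12\|A-A_0\|_{L_2(\Pi)}^2-\omega_\ell\quad\text{for all }A\in\mathcal A(\ell,a).\tag{10}$$
If $k_\ell>n$, the right side is negative and there is nothing to prove. Otherwise write $k=k_\ell$ and $b=\lfloor n/k\rfloor\ge n/(2k)$.

Fix $A$, and put $\Delta=A-A_0$ and $x=\|\Delta\|_{L_2(\Pi)}^2$. The summands defining $T_\ell(A,A_0)$ are $\Delta_i^2-2\sigma\xi_i\Delta_i$. They have mean $x$ and variance at most $4(\sigma^2+a^2)x$. Let $I_j(A)$ indicate that the $j$th block average is less than $x/2-\omega_\ell$. By Chebyshev's inequality,
$$\mathbb EI_j(A)\le\frac{4(\sigma^2+a^2)x}{b\,(x/2+\omega_\ell)^2}\le\frac{2(\sigma^2+a^2)}{b\,\omega_\ell}\le\frac18 .$$

If (10) fails, then $\sum_jI_j(A)\ge k/2$ for some $A$. Let $I_j'$ be computed from an independent copy of the sample. For each fixed $A$ we have $\mathbb P(\sum_jI_j'(A)\le k/4)\ge1/2$. Exchanging the two copies of each block at random, we obtain
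$$\mathbb P\big((10)\text{ fails}\big)\le2\,\mathbb P\Big(\sup_A\sum_j\varepsilon_j\big(I_j(A)-I_j'(A)\big)\ge k/4\Big).$$

Warren's theorem [26], in the form of [9, Corollary 2.1], states that $J\ge q$ real polynomials of degree at most $g$ in $q$ variables have at most $(8egJ/q)^q$ sign patterns. Write $A=UV^T$, where $U$ and $V$ have $\ell$ columns. Given both samples, the $2k$ indicators are determined by the signs of polynomials of degree at most four in the $\ell d$ entries of $U$ and $V$. Since $k\ge1000\,\ell d$, they take at most
$$(64ek/(\ell d))^{\ell d}\le e^{k/64}$$
joint values. For each value, Hoeffding's inequality bounds the probability over the signs by $e^{-k/32}$. So (10) fails with probability at most $2e^{-k/64}\le2e^{-15\ell d}$.

Therefore (10) holds for all $\ell\ge r$ with probability at least $1-e^{-rd}$. We work on this event. As $k_\ell$ is odd, $T_\ell$ is antisymmetric. The criterion in (4) at $(A_0,r)$ is thus at most
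$$\max_{\ell'}(\omega_{r\vee\ell'}+\omega_r-\omega_{\ell'})\le2\omega_r.$$
At $(\hat A,\hat\ell)$, the choice $(B,\ell')=(A_0,r)$ shows that the criterion is at least
$$\tfrac12\|\hat A-A_0\|_{L_2(\Pi)}^2-\omega_{\hat\ell\vee r}+\omega_{\hat\ell}-\omega_r\ge\tfrac12\|\hat A-A_0\|_{L_2(\Pi)}^2-2\omega_r.$$
Hence $\|\hat A-A_0\|_{L_2(\Pi)}^2\le8\omega_r$. ∎

## Appendix B: Proof of Theorem 5

Write
$$\psi_1=\frac{\sigma^2r}{mp},\qquad\psi_2=\frac{a^2r}{m}\,\frac\theta{1-\theta}.$$
We will use $4^{-p}\le\theta\le e^{-p}$ and $1-\theta\le p$.

*Upper bound.* The zero estimator has risk at most $a^2$, so it suffices to attain $C(\psi_1+\psi_2)$. If $p\le4$, then $\theta/(1-\theta)\ge c/p$, and Theorem 4 gives the result. Its exceptional event contributes at most $4a^2e^{-rd}\le Ca^2r/(mp)$.

Let $p>4$. Compute the estimator (4) from the first $n_1=\lceil\mu m_1m_2\rceil\le n/2$ observations, and call it $\tilde A$. By Theorem 4,
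$$\mathbb E\|\tilde A-A_0\|_2^2\le C(\sigma^2+a^2)rM.$$
Let $N_{jk}$ count the remaining observations of the entry $(j,k)$. Let $B_{jk}$ be their average if $N_{jk}>0$, and $\tilde A_{jk}$ otherwise. Then $B=A_0+R+Z$, where $R$ is supported on $\{N_{jk}=0\}$ and $Z$ consists of the averaged noise.

The counts are independent of $\tilde A$. Since $n_1\le2\mu m_1m_2$, we have $\mathbb P(N_{jk}=0)\le16\theta$. Therefore
$$\mathbb E\|R\|_2^2\le C\theta(\sigma^2+a^2)rM.$$

Given the counts, $Z$ has independent centred Gaussian entries with variances at most $\sigma^2u_{jk}$, where $u_{jk}=2/(N_{jk}+1)$. Each $N_{jk}$ is binomial with mean at least $p/2$, so $\mathbb Eu_{jk}\le4/p$ and $\mathbb Eu_{jk}^2\le32/p^2$. Multinomial counts are negatively associated [11], so distinct $u_{jk}$ have nonpositive covariances. The largest line sum $\bar u$ of $(u_{jk})$ thus satisfies
$$\mathbb E\bar u\le\frac{4M}p+\Big(2\sum_{j,k}\mathbb Eu_{jk}^2\Big)^{1/2}\le\frac{12M}p.$$

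Latała's inequality [16] bounds the conditional mean of $\|Z\|$ by $C\sigma\{\bar u^{1/2}+(\sum u_{jk}^2)^{1/4}\}$. The Gaussian Poincaré inequality bounds its conditional variance by $\sigma^2\bar u$. Hence $\mathbb E\|Z\|^2\le C\sigma^2M/p$.

Let $\hat A$ be a best rank $r$ approximation of $B$, and let $\Delta=\hat A-A_0$. Then
$$\|\Delta\|_2^2\le2\langle R+Z,\Delta\rangle\le2\big(\|R\|_2+\sqrt{2r}\,\|Z\|\big)\|\Delta\|_2.$$
Since $\theta\le1/p$, the normalized risk is at most $C(\psi_1+\psi_2)$.

*Lower bound.* We may assume that $m_2=M$. Let $\Pi$ be the mixture, with weights $1/\mu$ and $1-1/\mu$, of the uniform law on all entries and the uniform law on the first $\lceil M/2\rceil$ columns. It satisfies Assumptions 1 and 2 with $L=2$.

Fix an integer $1\le h\le m/r$ and $0\le b\le a$. Choose $r$ disjoint groups of $h$ rows. For each group and each of the last $\lfloor M/2\rfloor\ge M/3$ columns, give the $h$ corresponding entries a common value $\pm b$. Set all other entries to zero. All these matrices lie in $\mathcal A(r,a)$.

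Let $\tau$ bound the total variation distance between the laws of the sample for two matrices that differ in one sign. Averaging the two-point bound over the signs (Assouad's lemma) shows that the minimax risk is at least
$$\frac{rh}{3m}\,b^2(1-\tau).\tag{11}$$

If $\sigma>0$, take $h=\lfloor m/r\rfloor$ and $b^2=\min\{a^2,\sigma^2/(4hp)\}$. The Kullback divergence between neighbours is $2hpb^2/\sigma^2\le1/2$, so Pinsker's inequality allows $\tau=1/2$. Then (11) is at least $c\min(a^2,\psi_1)$.

Next take $b=a$. Two neighbouring laws agree on the event that the $h$ entries are not observed. So we may take $1-\tau=(1-h/(\mu m_1m_2))^n$.

- If $p>1/2$, choose $h=1$. Then (11) equals $a^2r\theta/(3m)\ge c\psi_2$.
- If $p\le1/2$, choose $h=\lfloor\min\{1/(2p),m/r\}\rfloor$. Then $1-\tau\ge1/2$, and (11) is at least $ca^2\min\{1,r/(mp)\}\ge c\min(a^2,\psi_2)$.

Finally, $\min(a^2,\psi_1+\psi_2)\le\min(a^2,\psi_1)+\min(a^2,\psi_2)$. ∎

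## Appendix C: Proof of Theorem 6

For an estimator $\hat A$, put $\Delta=\hat A-A_0$ and $u=\|A_0\|_1-\|\hat A\|_1$. We use the standard decomposition, as in [13]. Let $\Delta''$ be obtained by projecting $\Delta$ on the left and on the right onto the orthogonal complements of the column and row spaces of $A_0$. Then $\Delta'=\Delta-\Delta''$ has rank at most $2r$, and $\|A_0+\Delta''\|_1=\|A_0\|_1+\|\Delta''\|_1$. Hence
$$u\le\|\Delta'\|_1-\|\Delta''\|_1\le\sqrt{8r}\,\|\Delta\|_2-\|\Delta\|_1.\tag{12}$$

**Lemma 12.** *Suppose that $\Lambda>0$ and $S,\Gamma,\tau_1,\tau_2\ge0$ satisfy*
$$\tfrac12S\le\Lambda u+\tfrac12\Lambda\|\Delta\|_1+\tau_1,\tag{13}$$
$$S\ge\tfrac18p\|\Delta\|_2^2-\Gamma\|\Delta\|_1-\tau_2.\tag{14}$$
*Then*
$$\frac{\|\Delta\|_2^2}{m_1m_2}\le\frac{C\mu}n\Big[\frac{r(\Lambda+\Gamma)^2}p+\Big(1+\frac\Gamma\Lambda\Big)\tau_1+\tau_2\Big].$$

*Proof.* By (12) and (13), $S+\Lambda\|\Delta\|_1\le2\Lambda\sqrt{8r}\|\Delta\|_2+2\tau_1$. With (14), this gives
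$$\tfrac18p\|\Delta\|_2^2\le2(\Lambda+\Gamma)\sqrt{8r}\,\|\Delta\|_2+2(1+\Gamma/\Lambda)\tau_1+\tau_2.$$
Solve this quadratic inequality and use $pm_1m_2=n/\mu$. ∎

Put $s=K\sigma$, $\tau_1=Cs(s+a)(d+t)$ and $\tau_2=Ca^2(d+t)$.

*(i)* Let $S=\sum_i\Delta_i^2$, $v=nL/m$ and $\Lambda=n\lambda=96s\sqrt v$. By the definition of $\hat A_{\rm L}$,
$$S\le2\sigma\sum_i\xi_i\Delta_i+\Lambda u.\tag{15}$$
So (7), with unit weights and $\zeta_i=\sigma\xi_i$, gives (13).

The weights $w_i^*$ lie in $[0,1]$, and every entry of $\sum_i\mathbb E(w_i^*X_i)$ equals $p$. Since $S\ge\sum_iw_i^*\Delta_i^2$, inequality (8) gives (14) with $\Gamma=144a\sqrt{pM}$. Finally,
$$\Lambda^2/p=96^2s^2\mu LM,\qquad\Gamma^2/p=144^2a^2M,\qquad\Gamma/\Lambda\le2a/s.$$
Lemma 12 yields (5).

*(ii)* Suppose that $Q_0=Q(A_0)\in[\sigma/2,2\sigma]$. Then $\Lambda=n\lambda Q_0$ lies between $96s\sqrt v$ and $384s\sqrt v$. By the definition of the estimator, $Q(\hat A_{\rm SQ})\le Q_0+\lambda u$.

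If $u\le0$, then $Q(\hat A_{\rm SQ})^2\le Q_0(Q_0+\lambda u)$. This is (15), and we conclude as in (i).

If $u>0$, squaring gives (15) with $2\Lambda u+n\lambda^2u^2$ in place of $\Lambda u$. By (12), both $u$ and $\|\Delta\|_1$ are at most $\sqrt{8r}\|\Delta\|_2$. So (7) and (14) imply
$$\tfrac18p\|\Delta\|_2^2\le C(\Lambda+\Gamma)\sqrt r\,\|\Delta\|_2+16n\lambda^2r\|\Delta\|_2^2+2\tau_1+\tau_2.$$
The condition on $n$ gives $16n\lambda^2r\le p/16$, and (5) follows.

*(iii)* Repeat the proof of (i) with $S=\sum_iw_i^*\Delta_i^2$, applying (7) with the weights $w_i^*$ and $v=pM$. Now $\Lambda^2/p=96^2s^2M$. ∎

## Appendix D: Proof of Theorem 7

The normalized error never exceeds $4a^2$, so we may assume that $n\ge\mu$ and $t\le n/6$. By Chernoff's bound, the observations run out with probability at most $e^{-n/6}\le e^{-t}$. For the analysis, we extend the sample by independent noiseless observations so that this never happens. In this appendix, $\Delta_i=\langle\tilde X_i,\Delta\rangle$.

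The pairs $(\chi_i,\tilde X_i)$ are i.i.d., and the law $\tilde\pi$ of $\tilde X_i$ satisfies
$$N\tilde\pi_{jk}=\frac n2\pi_{jk}+\frac{N-n/2}{m_1m_2}\ge p_0.$$
Given all the $\tilde X_i$, the $\chi_i$ are independent. By Bayes' formula, their conditional means $q_i$ are at least $q=p/(2p_0)$. The choice of $N$ gives
$$1+\kappa\le1/q\le3+\kappa.\tag{16}$$

We need two facts about the max-norm. First, $\gamma_2(A)\le\sqrt{\operatorname{rank}A}\,\|A\|_\infty$ [20]. So $A_0$ is feasible and $\gamma_2(\Delta)\le2a\sqrt r$. Second,
$$\|A\circ B\|_1\le\gamma_2(A)\|B\|_1\tag{17}$$
(compare [25, Lemma 1]). For $B=xy^T$ and $A=UV^T$, this follows from $A\circ B=(\operatorname{diag}(x)U)(\operatorname{diag}(y)V)^T$. The singular value decomposition gives the general case.

*The weights.* By the minimax theorem, the minimum of (6) over $H$ equals
$$F(w)=\max_{B\in[0,1]^{m_1\times m_2}}\Big\{\frac{p_0}2\sum_{j,k}B_{jk}-\langle W,B\rangle-72\sqrt{v_0}\,\|B\|_1\Big\}.$$
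Take $w_i^\circ=p_0/(N\tilde\pi(\tilde X_i))\in[0,1]$. Lemma 11 with $k=1$ and $v=v_0$ gives $F(w^\circ)\le C(d+t)$ with probability at least $1-e^{-t}$.

Trimming $w^\circ$ as in Section 6.2 makes it feasible and increases $F$ by at most $\mathcal E$. By (9), $\mathcal E\le d+2t$ with probability at least $1-e^{-t}$. On these two events, $F(\hat w)\le C(d+t)$. Taking $B=\Delta\circ\Delta/(4a^2)$ and using (17), we get
$$\sum_i\hat w_i\Delta_i^2\ge\frac{p_0}2\|\Delta\|_2^2-144a\sqrt{rv_0}\,\|\Delta\|_1-Ca^2(d+t).\tag{18}$$

*The real points.* Let $S=\sum_i\chi_i\hat w_i\Delta_i^2$. Condition on the $\tilde X_i$, which fixes $\hat w$. Apply (8) to the independent weights $\chi_i\hat w_iq/q_i\le\chi_i\hat w_i$, with $v=2qv_0=pM$. With probability at least $1-e^{-t}$,
$$S\ge\frac q2\sum_i\hat w_i\Delta_i^2-144a\sqrt{pM}\,\|\Delta\|_1-Ca^2(d+t).$$
Together with (18), this gives (14) with
$$\Gamma=144a\sqrt{pM}\,(1+\sqrt{qr}),\qquad\tau_2=Ca^2(d+t).$$

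*The noise.* Condition on all $(\chi_i,\tilde X_i)$. Apply (7) with the weights $\chi_i\hat w_i$, with $v=2v_0$ and with $s=\bar s$. By the definition of $\hat A_{\rm W}$, inequality (13) holds with probability at least $1-e^{-t}$, where
$$\Lambda=96\,\bar s\sqrt{pM/q},\qquad\tau_1=C\bar s(\bar s+a)(d+t).$$

By (16) and the definition of $\kappa$,
$$\frac{(\Lambda+\Gamma)^2}{pM}\le C\Big(\frac{\bar s^2}q+a^2+a^2qr\Big)\le C(\bar s^2+a^2+\bar sa\sqrt r),\qquad\frac\Gamma\Lambda\le C\Big(1+\frac a{\bar s}\Big).$$
Lemma 12 and $\bar s=K\sigma+a/\sqrt r$ complete the proof. ∎

## Appendix E: Proof of Theorem 8

*The construction.* Put $h=r/2$, $\mu_0=\min(\mu,\sqrt r)$, $\alpha=\mu_0/\mu$ and $\beta=1-1/\mu_0$. Let $\varphi$ be the standard normal density. For $x=(x_1,x_2)\in\{\pm1\}^2$, set
$$\nu_x(y)=(1-\beta x_1x_2)\,\varphi\Big(y-\frac{x_1+x_2}2\Big),\qquad\nu=\frac14\sum_x\nu_x.$$
Then $\nu$ is an even probability density, and $\nu\ge\varphi/2$.

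Split the columns into three blocks of size $m$. Under $\mathbb Q$, each position in the first two blocks has probability $\alpha/(3m^2)$ and response density $\nu$. Each position in the third block has probability $(3-2\alpha)/(3m^2)$ and response density $\varphi$.

Let $H$ be a Hadamard matrix of order $h$. Let $S$ be the $m\times m$ matrix $S_{jk}=\varepsilon_j\varepsilon_k'H(i_j,i_k')$, where all signs and indices are independent and uniform. Let $T$ be an independent copy of $S$. Independently, let $Z_{jk}=b_jb_k'$, where the $b_j,b_k'$ are independent Bernoulli variables of mean $\delta$. Put
$$A_0=\tfrac12\big[\,Z\circ(S+T),\ \ Z\circ(S-T),\ \ 0\,\big].$$
The matrices $[S,S]$ and $[T,-T]$ have rank at most $h$, and $Z$ only sets some rows and columns to zero. Hence $A_0\in\mathcal A(r,1)$.

When $Z_{jk}=1$, give position $(j,k)$ the label $x=(S_{jk},T_{jk})$, and position $(j,m+k)$ the label $x=(S_{jk},-T_{jk})$. At a labelled position, multiply the $\mathbb Q$-probability by $1-\beta x_1x_2$, and let the response be the entry of $A_0$ plus standard normal noise. At all other positions, keep the law given by $\mathbb Q$.

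The changes of probability cancel in pairs within each row. All position probabilities lie between $1/(3\mu m^2)$ and $1/m^2$. So Assumptions 1 and 2 hold with $L=1$. The noise $2\xi$ has density $\varphi$ or $\nu$. It is centred, has variance at most $2$, and satisfies $\mathbb Ee^{|\xi|}\le2e^{1/8}\cosh(1/2)<e$. So Assumption 3 holds with $K=1$.

*Proof of (i).* The likelihood ratio $\mathcal L$ of one observation equals $1$ at unlabelled positions. At a position with label $x$, it equals
$$\nu_x/\nu=1+(x_1+x_2)f+x_1x_2\,g,$$
where
$$f(y)=\frac{\varphi(y-1)-\varphi(y+1)}{4\mu_0\,\nu(y)},\qquad g=\frac1{4\nu}\sum_xx_1x_2\,\nu_x.$$
The function $f$ is odd, $g$ is even, and $|g|\le1$. Writing $\|\cdot\|_\nu$ for the norm of $L_2(\nu)$, we have
$$\|f\|_\nu^2\le\frac{2e-2e^{-1}}{8\mu_0^2}\le\mu_0^{-2}.$$

Let bars denote a second, independent draw from the prior. Put $\rho=\mathbb E_{\mathbb Q}(\mathcal L-1)(\bar{\mathcal L}-1)$. Summing over the paired positions gives
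$$
\rho=\frac{2\alpha}{3m^2}\sum_{j,k\le m}Z_{jk}\bar Z_{jk}\Big[\|f\|_\nu^2\,(S_{jk}\bar S_{jk}+T_{jk}\bar T_{jk})+\|g\|_\nu^2\,S_{jk}T_{jk}\bar S_{jk}\bar T_{jk}\Big].
$$
Each of the three sums has the form $z^TH'z'$. Here $H'$ is $H^{\otimes2}$ for the first two sums and $H^{\otimes4}$ for the third. If $q$ is the order of $H'$, then $\|H'\|=\sqrt q$. The vectors $z$ and $z'$ are independent. Each is a sum of $m$ independent vectors that equal a uniformly random signed basis vector with probability $\delta^2$, and zero otherwise.

For a unit vector $y$, the summands of $\langle z,y\rangle$ are centred, bounded by one, and have total variance $m\delta^2/q$. Apply Bernstein's inequality on a $1/2$-net of the sphere with at most $5^q$ points. For $1\le k\le D=\lfloor\delta^2m/r^4\rfloor$ and $m$ large, this gives
$$(\mathbb E\|z\|_2^k)^{1/k}\le C\Big(\sqrt{m\delta^2(q+k)/q}+q+k\Big)\le C\sqrt{m\delta^2(q+k)/q}.$$
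Therefore $(\mathbb E|z^TH'z'|^k)^{1/k}\le Cm\delta^2(q+k)/\sqrt q$. Using $\mu_0^2\le2h$, we obtain
$$
(\mathbb E|\rho|^k)^{1/k}\le\frac{C\alpha\delta^2(r^4+k)}m\Big(\frac1{\mu_0^2h}+\frac1{h^2}\Big)\le\frac{C\delta^2(r^4+k)}{\mu\mu_0rm}\le\frac{r^4+k}{12n},
$$
provided that the constant $c$ in the theorem is small enough.

The density $d\mathbb P/d\mathbb Q$ is the prior mean of $\prod_{i\le2n}\{1+(\mathcal L(X_i,Y_i)-1)\}$. Expand this product. The term indexed by a set $I$ is orthogonal in $L_2(\mathbb Q)$ to every function that omits an observation in $I$. So the projection of the density onto the statistics of degree at most $D$ has squared norm
$$\sum_{k=0}^D\binom{2n}k\mathbb E\rho^k\le\sum_{k\ge0}\frac{(r^4+k)^k}{6^k\,k!}\le e^{r^4}\sum_{k\ge0}(e/6)^k\le2e^{r^4}.$$
The Cauchy–Schwarz inequality proves (i).

*Proof of (ii).* Compute $\hat A$ from the first $n$ observations, and clip its entries to $[-1,1]$. Clipping does not increase the error. Consider
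$$V=\frac1n\sum_{i=n+1}^{2n}Y_i\langle X_i,\hat A\rangle.$$
Given $\hat A$ and the model, $V$ has variance at most $2/n$. Its conditional mean is zero under $\mathbb Q$.

Under $\mathbb P$, every position where $A_0$ is nonzero has probability $1/(3\mu m^2)$. So the conditional mean of $V$ is $\langle A_0,\hat A\rangle/(3\mu m^2)$. With probability tending to one,
$$\|A_0\|_2^2=\sum_{j,k}Z_{jk}\ge\frac{\delta^2m^2}2\qquad\text{and}\qquad\|\hat A-A_0\|_2^2\le\frac{\delta^2m^2}8.$$
Then $\langle A_0,\hat A\rangle\ge\|A_0\|_2^2/2$, and the conditional mean is at least $\delta^2/(12\mu)$. By Chebyshev's inequality, both error probabilities of the test $\{V>\delta^2/(24\mu)\}$ tend to zero. ∎

## References

[1] Akbas, E. and Sra, S. (2026). A proof of the Matrix Spencer conjecture. arXiv:2608.28816. (Related Gaussian small-ball bounds for the operator norm; compare Lemma 9.)

[2] Bandeira, A.S., Banks, J., Kunisky, D., Moore, C. and Wein, A.S. (2021). Spectral planting and the hardness of refuting cuts, colorability, and communities in random graphs. In *COLT*.

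[3] Baraud, Y., Birgé, L. and Sart, M. (2017). A new method for estimation and model selection: ρ-estimation. *Invent. Math.* **207** 425–517.

[4] Brennan, M., Bresler, G., Hopkins, S.B., Li, J. and Schramm, T. (2021). Statistical query algorithms and low-degree tests are almost equivalent. In *COLT*.

[5] Cai, T.T. and Zhou, W.-X. (2016). Matrix completion via max-norm constrained optimization. *Electron. J. Stat.* **10** 1493–1525.

[6] Cheng, Y. and Ge, R. (2018). Non-convex matrix completion against a semi-random adversary. In *COLT*.

[7] Depersin, J. (2020). Robust subgaussian estimation with VC-dimension. arXiv:2004.11734.

[8] Gao, X., Chen, B. and Cheng, Y. (2026). Semi-random noisy and one-bit matrix completion via nonconvex optimization. In *AISTATS*, PMLR **300** 2161–2169.

[9] Goldberg, P.W. and Jerrum, M.R. (1995). Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers. *Mach. Learn.* **18** 131–148.

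[10] Jia, H. and Vijayaraghavan, A. (2026). Low-degree method fails to predict robust subspace recovery. arXiv:2603.02594.

[11] Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables with applications. *Ann. Statist.* **11** 286–295.

[12] Kelner, J.A., Li, J., Liu, A., Sidford, A. and Tian, K. (2024). Semi-random matrix completion via flow-based adaptive reweighting. In *NeurIPS* **37**.

[13] Klopp, O. (2014). Noisy low-rank matrix completion with general sampling distribution. *Bernoulli* **20** 282–303.

[14] Klopp, O. (2015). Matrix completion by singular value thresholding: Sharp bounds. arXiv:1502.00146.

[15] Koltchinskii, V., Lounici, K. and Tsybakov, A.B. (2011). Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. *Ann. Statist.* **39** 2302–2329.

[16] Latała, R. (2005). Some estimates of norms of random matrices. *Proc. Amer. Math. Soc.* **133** 1273–1282.

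[17] Lecué, G. and Lerasle, M. (2020). Robust machine learning by median-of-means: Theory and practice. *Ann. Statist.* **48** 906–931.

[18] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Berlin: Springer.

[19] Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: Localization through offset Rademacher complexity. In *COLT*.

[20] Linial, N., Mendelson, S., Schechtman, G. and Shraibman, A. (2007). Complexity measures of sign matrices. *Combinatorica* **27** 439–463.

[21] Liu, D. and Weng, H. (2024). Sharp bounds for multiple models in matrix completion. arXiv:2411.13199.

[22] Mai, T.T. and Alquier, P. (2014). A Bayesian approach for noisy matrix completion: Optimal rate under general sampling distribution. arXiv:1408.5820.

[23] Marcus, A.W., Spielman, D.A. and Srivastava, N. (2015). Interlacing families II: Mixed characteristic polynomials and the Kadison–Singer problem. *Ann. of Math.* **182** 327–350.

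[24] Maurey, B. (1991). Some deviation inequalities. *Geom. Funct. Anal.* **1** 188–197.

[25] Wang, J., Wong, R.K.W., Mao, X. and Chan, K.C.G. (2021). Matrix completion with model-free weighting. arXiv:2106.05850.

[26] Warren, H.E. (1968). Lower bounds for approximation by nonlinear manifolds. *Trans. Amer. Math. Soc.* **133** 167–178.
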